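\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm2}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Lo}{\Lambda^{\circ}}
\newcommand{\al}{\alpha}
\newcommand{\w}{\omega}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Li}{\mathbf{L}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
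\newcommand{\ps}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Nekov\'a\v{r} duality over $p$-adic Lie extensions\\
via minimal complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Duality} \label{intro}

The theorems of Tate and Poitou describe the Pontryagin duals of the Galois
cohomology groups of a finite module. For families of Galois representations,
one wants a duality that stays among finitely generated modules.
Nekov\'a\v{r} \cite{Ne} obtained one over commutative coefficient rings, and
Lim and Sharifi \cite{LS} extended it to the Iwasawa cohomology of an
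arbitrary $p$-adic Lie extension. The purpose of this paper is to give a
short proof of the theorem of Lim and Sharifi, starting from duality for
finite modules.

To state the theorem, fix a prime $p$, a global field $F$ in which $p \neq 0$,
and a finite nonempty\footnote{Some such condition is tacit in \cite{LS}, as
the theorem fails for $F = \mathbb{F}_q(t)$ and $S = \emptyset$. If
$S = \emptyset$ and $F$ is a function field of positive genus, then Theorem
\ref{classical} is Poincar\'e duality for the corresponding complete curve,
which is a $K(\pi,1)$, and our proof applies unchanged.} set $S$ of places of
$F$. In the number field case, we require $S$ to contain the real places and
the places above $p$, and we ignore complex places. Write $G = G_{F,S}$ for
the Galois group of the largest extension of $F$ unramified outside $S$. Let
$\chi \colon G \to \Ga$ be the projection onto a $p$-adic Lie quotient.

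Our coefficient ring $R$ is commutative, Noetherian, local and complete, with
maximal ideal $\m$ and with $R/\m$ finite of characteristic $p$. Put
$\La = R\ps{\Ga}$, and let $\Lo$ be the opposite ring. Represent the dualizing
complex $\w_R$ by a bounded complex $J$ of injective $R$-modules. Let $T$ be a
bounded complex of finitely generated $R$-modules on which $G$ acts
continuously and $R$-linearly, and let $T^*$ be a quasi-isomorphic subcomplex
of $\Hom_R(T,J)$ of the same kind (see \cite[Proposition 3.3.9]{Ne}). Set
\[
  \F_{\Ga}(T) = \La \ot_R T \quad\text{and}\quad
  \F_{\Ga}(T^*)^{\iota} = \La \ot_R T^*.
\]
These are complexes of left and of right $\La$-modules, respectively, and
$g \in G$ acts on them by
$\lambda \ot t \mapsto \lambda\chi(g)^{-1} \ot gt$ and
$\mu \ot t^* \mapsto \chi(g)\mu \ot gt^*$. As in \cite{LS}, the subscript
$(c)$ indicates compact support, and Tate cohomology is used at real places.
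The main result of that paper is the following \cite[Theorem 4.5.1]{LS}.

\begin{thm2}[Lim--Sharifi]
Cup products induce an isomorphism of exact triangles
\[
\xymatrix@R=18pt@C=18pt{
 \R\Ga_{(c)}(G,\F_{\Ga}(T)) \ar[r]^-{\sim} \ar[d] &
 \RHom_{\Lo}\big(\R\Ga(G,\F_{\Ga}(T^*)^{\iota}(1)),
   \La \ot_R^{\Li} \w_R\big)[-3] \ar[d] \\
 \R\Ga(G,\F_{\Ga}(T)) \ar[r]^-{\sim} \ar[d] &
 \RHom_{\Lo}\big(\R\Ga_{(c)}(G,\F_{\Ga}(T^*)^{\iota}(1)),
   \La \ot_R^{\Li} \w_R\big)[-3] \ar[d] \\
 \bigoplus_{v \in S} \R\Ga(G_v,\F_{\Ga}(T)) \ar[r]^-{\sim} &
 \bigoplus_{v \in S} \RHom_{\Lo}\big(\R\Ga(G_v,\F_{\Ga}(T^*)^{\iota}(1)),
   \La \ot_R^{\Li} \w_R\big)[-2]
}
\]
in the derived category $\DD_{\La-\ft}(\Mod_{\La})$ of complexes of
$\La$-modules with finitely generated cohomology.
\end{thm2}

For abelian $\Ga$, the duality is due to Nekov\'a\v{r}
\cite[Proposition 5.4.3 and Theorem 8.5.6]{Ne}. Noncommutative versions were
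given by Fukaya and Kato \cite[(1.6.12)]{FK} for projective coefficients over
adic rings, and by Vauclair \cite[Theorem 6.4]{Va} for $R = \Zp$ and free $T$.
Lim \cite{Lim} treated Pontryagin duality over pro-$p$ rings. The proof in
\cite{LS} first establishes a descent spectral sequence and a finite
generation theorem. It then replaces $R$ by a regular $\Zp$-flat ring, applies
Nekov\'a\v{r}'s theorem on the graded pieces of the augmentation filtration of
$\La$, and passes to a limit.

None of these steps is needed here. We prove the theorem as stated, including
the case that $p = 2$ and $F$ has real places (Theorem \ref{main}).
Nekov\'a\v{r}'s theorem and the finite generation of Iwasawa cohomology are
consequences of the argument. For the isomorphisms, we need only assume that
$\Ga$ is virtually pro-$p$, that is, has an open pro-$p$ subgroup.

\subsection{The method}

The idea is to make Poitou--Tate duality hold term by term. The group $G$ acts
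on the coefficients through a virtually pro-$p$ quotient $\Delta$. On compact
modules over $A = \Zp\ps{\Delta}$, each cochain functor is represented by a
complex of projectives. After discarding a contractible summand, we are left
with a complex $P$ such that $\Hom_A(P,V)$ has zero differential for every
simple module $V$. For such $V$, cochains and cohomology are now the same
thing, so the classical theorems become statements about the individual
modules $P_i$. They say that $P_i$ is finitely generated and that the cup
product is the evaluation pairing between $\Hom_A(P_i,-)$ and $P_i \ot_A -$.
As these functors are exact, the description extends from simple modules to
all compact ones. The theorem then comes down to the adjunction
\[
  \Hom_A(P_i,\Hom_{\Lo}(N,W)) \cong \Hom_{\Lo}(P_i \ot_A N,W).
\]

The tools have a long history. Minimal complexes are standard, and we use the
construction in Krause's \cite[Appendix B]{Kr}. Expressing a duality for all
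coefficients at once by complexes over the group ring is the viewpoint of
Wall's Poincar\'e complexes \cite{Wa}. For profinite duality groups, the
reformulation of duality as an isomorphism of cohomology with homology, and
its extension from finite to compact modules, are found in the work of Pletch
\cite{Pl} and Symonds and Weigel \cite{SW}. See \cite{CGMW} for a recent
treatment over general profinite rings. Our contribution is to combine these
ideas, over the quotient $\Delta$, into a proof of the theorem above.

\section{Preliminaries}

This section contains the algebra that we need. Basic facts on compact
modules can be found in \cite[Chapter 5]{RZ} and \cite[\S V.2]{NSW}.
We write $\bar{x}$ for the degree of an element $x$ of a complex. The
differential of $X[n]$ is $(-1)^n d_X$, and that of a complex of
homomorphisms is $f \mapsto d \circ f - (-1)^{\bar{f}} f \circ d$. For a map of
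complexes $r \colon X \to Y$, the complex $\Cone(r)[-1]$ has terms
$X^i \oplus Y^{i-1}$ and differential $(x,y) \mapsto (dx,-r(x)-dy)$.

\subsection{Compact modules and pairings} \label{compact}

Let $\Delta$ be a profinite group, let $A = \Zp\ps{\Delta}$, and let $\iota$
be the anti-involution of $A$ that inverts group elements. We denote by
$\C_{\Delta}$ the category of compact $A$-modules, each of which is an inverse
limit of finite modules. The Pontryagin dual $M \mapsto M^{\vee}$ is an
anti-equivalence from $\C_{\Delta}$ to the category of discrete $p$-primary
$\Delta$-modules.

By a \emph{pairing} of objects $M$ and $N$ of $\C_{\Delta}$, we mean a
continuous, biadditive, $\Delta$-invariant map $b \colon M \times N \to W$ to
an abelian pro-$p$ group $W$. By continuity, $b(am,n) = b(m,\iota(a)n)$ for
all $a \in A$.

Let $P$ be a finitely generated projective $A$-module. In tensor products, we
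regard it as a right module through $\iota$. The following facts are seen by
writing $P$ as a direct summand of some $A^r$. The module $P$ is compact, and
all $A$-linear maps from $P$ to compact modules are continuous. The functors
$\Hom_A(P,-)$ and $P \ot_A -$ are direct summands of $N \mapsto N^r$, so they
are exact, commute with inverse limits, and carry $\C_{\Delta}$ to abelian
pro-$p$ groups. The canonical map
\[
  u \colon P \times N \lra P \ot_A N
\]
is a pairing. Finally, a pairing $b$ and an element $f \in \Hom_A(P,M)$ define
a continuous homomorphism
\[
  b_f \colon P \ot_A N \lra W, \qquad x \ot n \mapsto b(f(x),n).
\]

If a ring acts on an object of $\C_{\Delta}$ by endomorphisms in
$\C_{\Delta}$, then any natural transformation of additive functors, evaluated
at that object, is linear over the ring. In this way, natural maps, homotopies
and splittings will be automatically linear over $\La$ or $\Lo$.

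\subsection{Minimal complexes}

For a profinite space $\Sigma$, let $\Map(\Sigma,M)$ be the group of
continuous maps from $\Sigma$ to $M$. For a chain complex $P$ of $A$-modules,
we let $\Hom_A(P,M)$ have $\Hom_A(P_i,M)$ in degree $i$. In this one case, we
take the differential to be composition with that of $P$, without a sign.

\begin{lem} \label{minimal}
Suppose that $\Delta$ is virtually pro-$p$. Let $E$ be a possibly unbounded
complex of functors from $\C_{\Delta}$ to abelian groups, with
$E^i \cong \Map(\Sigma_i,-)$ for profinite spaces $\Sigma_i$. Suppose that
$H^i(E(V))$ is finite for all $i$ and all simple $V$. Then there are a chain
complex $P$ of finitely generated projective $A$-modules and a homotopy
equivalence of complexes of functors
\[
  \Hom_A(P,-) \lra E
\]
such that $\Hom_A(P,V)$ has zero differential for every simple $V$. If
$E^i = 0$, then $P_i = 0$.
\end{lem}

\begin{proof}
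The functor $E^i$ is represented by the free profinite $A$-module $B_i$ on
$\Sigma_i$. This is projective in $\C_{\Delta}$, as surjections of profinite
groups have continuous sections. By Yoneda's lemma, the $B_i$ form a complex
$B$ that represents $E$. Its dual $I = B^{\vee}$ is a complex of injective
discrete $p$-primary $\Delta$-modules. Discrete $p$-primary modules form a
Grothendieck category, so they have injective hulls.

Choose an injective hull $I_1^i \subseteq I^i$ of $\ker d^i$ and a complement
$U^i$ to it. Then $d$ is injective on $U^i$, so $dU^{i-1}$ is an injective
submodule of $I_1^i$, and we may write
\[
  I^i = U^i \oplus I_1^i = U^i \oplus dU^{i-1} \oplus I_0^i.
\]
The subcomplex with terms $U^i \oplus dU^{i-1}$ is contractible and is a
direct summand in each degree. Hence $I$ is homotopy equivalent to the
quotient complex $I_0$, which has terms $I_0^i$. Every simple submodule of
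$I_0^i$ lies in $\ker d^i$, since $\ker d^i$ is essential in $I_1^i$.
Set $P = I_0^{\vee}$. Then $P$ is homotopy equivalent to $B$, each $P_i$ is a
summand of $B_i$, and
$\Hom_{\C_{\Delta}}(P,V) = \Hom_{\Delta}(V^{\vee},I_0)$ has zero differential
for simple $V$.

It remains to see that $P_i$ is finitely generated. For simple $V$, the group
$\Hom_{\C_{\Delta}}(P_i,V)$ is isomorphic to $H^i(E(V))$ and so is finite. It
is then finite for every finite $V$, by induction on the length. Let $H$ be an
open pro-$p$ subgroup of $\Delta$. Taking $V = \Map(\Delta/H,\Fp)$, we find
that $\Hom_{\C_H}(P_i,\Fp)$ is finite. By Nakayama's lemma for compact modules
over the local ring $\Zp\ps{H}$ \cite[Lemma 5.2.18]{NSW}, the module $P_i$ is
finitely generated over that ring, and hence over $A$.
\end{proof}

\subsection{Modules over completed group rings} \label{rings}

Let $R$ and $J$ be as in the introduction, and let $\La = R\ps{\Ga}$ for any
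profinite group $\Ga$. For a finitely generated $R$-module $Y$, consider the map
\[
  \La \ot_R Y \lra \varprojlim_U\, \big(R[\Ga/U] \ot_R Y\big),
\]
with $U$ running over the open normal subgroups of $\Ga$. The target is exact
in $Y$ by compactness. The map is bijective for free $Y$, and so for all $Y$.
Thus $\La \ot_R Y$ is compact, and $\La$ is flat over $R$. Flatness and a
finite presentation of $Y$ give
\begin{equation} \label{homtensor}
  \La \ot_R \Hom_R(Y,J^l) \cong \Hom_R(Y,\La \ot_R J^l).
\end{equation}
The left side is exact in $Y$, so $\La \ot_R J^l$ is $R$-injective by Baer's
criterion.

Fix a quasi-isomorphism $\La \ot_R J \to K$ to a bounded below complex of
injective modules over $\La \ot_R \Lo$. This ring is flat over both $\Lo$ and
$R$, so the terms of $K$ are injective over both. For any complex $X$ of
$\Lo$-modules, the complex of $\La$-modules $\Hom_{\Lo}(X,K)$ therefore
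represents $\RHom_{\Lo}(X,\La \ot_R^{\Li} \w_R)$.

\begin{lem} \label{derived}
The map $\Hom_{\Lo}(X,\La \ot_R J) \to \Hom_{\Lo}(X,K)$ is a quasi-isomorphism
if $X$ is homotopy equivalent to either
\begin{enumerate}
  \item[$(a)$] $\La \ot_R Y$ for a complex $Y$ of $R$-modules, or
  \item[$(b)$] a bounded above complex whose terms are direct summands of
  $\Lo$-modules of the form $\La \ot_R Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be the cone of $\La \ot_R J \to K$. We must show that
$\Hom_{\Lo}(X,Z)$ is acyclic, and we may suppose that $X$ itself has the form
(a) or (b). As $Z$ is an acyclic, bounded below complex of $R$-injectives, it
is contractible over $R$. So $\Hom_{\Lo}(\La \ot_R Y,Z) = \Hom_R(Y,Z)$ is
acyclic, which proves (a). In case (b), each $\Hom_{\Lo}(X^n,Z)$ is acyclic by
(a). These are the columns of a double complex that is bounded below in both
directions, so the total complex is acyclic.
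\end{proof}

\section{Cohomology groups of compact modules}

We return to the group $G = G_{F,S}$. In this section, we recall duality for
finite modules and lift it to minimal complexes. The rings $R$ and $\La$ play
no role.

\subsection{Cup products}

For a compact or discrete $G$-module $M$, let $C(M)$ be its complex of
continuous inhomogeneous $G$-cochains. For $v \in S$, let $G_v$ be a
decomposition group at $v$ in the absolute Galois group of $F$. Let $C_v(M)$
be the complex of continuous $G_v$-cochains if $v$ is finite and the complete
complex of Tate cochains if $v$ is real. Put
\[
  C_S = \bigoplus_{v \in S} C_v \quad\text{and}\quad
  C_{(c)} = \Cone(\res \colon C \to C_S)[-1].
\]
Thus $C_{(c)}$ has $C_S[-1]$ as a subcomplex, with quotient $C$. Every term of
each of these complexes of functors has the form $\Map(\Sigma,-)$, where
$\Sigma$ is a finite, possibly empty, disjoint union of powers of $G$ and of
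the $G_v$.

A pairing $b \colon M \times N \to W$ induces a $G$-equivariant map
$M \times N(1) \to W(1)$, and hence the usual cup products on $C$ and on the
$C_v$, which commute with restriction (see \cite[\S I.4]{NSW} and
\cite[Section 5.7]{Ne}). We obtain maps of complexes
\[
  E(M) \ot E'(N(1)) \lra C_{(c)}(W(1))
\]
for the following pairs $(E,E')$, which we call the \emph{dual pairs}:
\begin{equation} \label{products}
\begin{aligned}
  &(C_{(c)},C): & (x,x_S) \cdot y &= (x \cup y,\ x_S \cup \res y), \\
  &(C,C_{(c)}): & x \cdot (y,y_S) &=
     (x \cup y,\ (-1)^{\bar{x}} \res x \cup y_S), \\
  &(C_v,C_v[-1]): \quad & x_v \cdot y_v &=
     (0,\ (-1)^{\bar{x}_v} x_v \cup y_v).
\end{aligned}
\end{equation}
The first two are the products of \cite[(5.3.3)]{Ne} and
\cite[Section 4.5]{LS}.

Our only arithmetic input is the following classical theorem. See
\cite[Chapters VII--VIII]{NSW} and, for this formulation,
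\cite[Sections 5.2, 5.4 and 5.7]{Ne}, in particular Lemma 5.7.3 and
Proposition 5.7.4 there.

\begin{thm}[Tate, Poitou] \label{classical}
The sum of the local invariant maps induces an isomorphism
$\inv \colon H^3(C_{(c)}(\Qp/\Zp(1))) \to \Qp/\Zp$. Let $(E,E')$ be a dual pair
and $V$ a finite $G$-module of $p$-power order. For every $i \in \Z$, the
product attached to the evaluation pairing of $V^{\vee}$ and $V$, followed by
$\inv$, is a perfect pairing of finite groups
\[
  H^i(E(V^{\vee})) \times H^{3-i}(E'(V(1))) \lra \Qp/\Zp.
\]
\end{thm}

We need the invariant map on cochains. View $\inv$ as a homomorphism on
$3$-cocycles. Since $\Qp/\Zp$ is divisible, it extends to a homomorphism
$e \colon C^3_{(c)}(\Qp/\Zp(1)) \to \Qp/\Zp$, which we fix. For any abelian
pro-$p$ group $W = W^{\vee\vee}$, define
\[
  \tr \colon C^3_{(c)}(W(1)) \lra W \quad\text{by}\quad
  \phi(\tr z) = e(\phi_* z) \text{ for all } \phi \in W^{\vee}.
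\]
This homomorphism is natural in $W$ and kills coboundaries.

For a dual pair $(E,E')$ and a pairing $b \colon M \times N \to W$, we now set
\[
  \langle x,y \rangle_b = \tr(x \cdot y) \in W
  \qquad \big(x \in E^i(M),\ y \in E'^{\,3-i}(N(1))\big).
\]
Let $b' \colon M' \times N' \to W'$ be another pairing, and suppose that
$f \colon M \to M'$, $g \colon N \to N'$ and $h \colon W \to W'$ are morphisms
with $b' \circ (f \times g) = h \circ b$. The naturality of cup products and
of $\tr$ gives
\begin{equation} \label{natural}
  \langle f_* x, g_* y \rangle_{b'} = h(\langle x,y \rangle_b).
\end{equation}

\subsection{Duality for minimal complexes} \label{termwise}

Fix a virtually pro-$p$ quotient $\Delta$ of $G$ and a dual pair $(E,E')$, and
set $A = \Zp\ps{\Delta}$. By the finiteness in Theorem \ref{classical}, Lemma
\ref{minimal} applies to the functors $M \mapsto E(M)$ and
$N \mapsto E'(N(1))$ on $\C_{\Delta}$. (For the second, a generator of
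$\Zp(1)$ identifies $\Map(\Sigma,N(1))$ with $\Map(\Sigma,N)$.) Let $P$ and
$Q$ be the resulting complexes, with their natural homotopy equivalences
\begin{equation} \label{models}
  \Hom_A(P,M) \lra E(M) \quad\text{and}\quad \Hom_A(Q,N) \lra E'(N(1)).
\end{equation}
We pull $\langle -,- \rangle_b$ back along these maps, keeping the same
notation. Formula \eqref{natural} continues to hold. The next proposition is
the main step of the proof.

\begin{prop} \label{key}
For each $i \in \Z$, there is an isomorphism
\[
  \theta_N \colon \Hom_A(Q_{3-i},N) \lra P_i \ot_A N,
\]
natural in the object $N$ of $\C_{\Delta}$, such that
\begin{equation} \label{evaluation}
  \langle f,y \rangle_b = b_f(\theta_N(y))
\end{equation}
for every pairing $b \colon M \times N \to W$ of objects of $\C_{\Delta}$ and
all $f \in \Hom_A(P_i,M)$ and $y \in \Hom_A(Q_{3-i},N)$.
\end{prop}

\begin{proof}
Using the pairing $u \colon P_i \times N \to P_i \ot_A N$ and the element
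$\id \in \Hom_A(P_i,P_i)$, we define
\[
  \theta_N(y) = \langle \id, y \rangle_u.
\]
This is natural in $N$ by \eqref{natural}. Since $f = f_*(\id)$ and
$b \circ (f \times \id) = b_f \circ u$, formula \eqref{evaluation} is also a
case of \eqref{natural}.

Suppose that $N = V$ is simple. Take $M = V^{\vee}$, which is again simple,
and let $b \colon V^{\vee} \times V \to p^{-1}\Z/\Z$ be evaluation. As the
complexes $\Hom_A(P,V^{\vee})$ and $\Hom_A(Q,V)$ have zero differentials,
\eqref{models} gives
\[
  \Hom_A(P_i,V^{\vee}) \cong H^i(E(V^{\vee})) \quad\text{and}\quad
  \Hom_A(Q_{3-i},V) \cong H^{3-i}(E'(V(1))).
\]
Under these isomorphisms, $\langle -,- \rangle_b$ is the perfect pairing of
Theorem \ref{classical}. By \eqref{evaluation}, this means that the composite
\[
  \Hom_A(P_i,V^{\vee}) \xrightarrow{\ f \mapsto b_f\ } (P_i \ot_A V)^{\vee}
  \xrightarrow{\ \theta_V^{\vee}\ } \Hom_A(Q_{3-i},V)^{\vee}
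\]
is bijective. The first map is the adjunction isomorphism, so $\theta_V$ is
bijective.

The source and target of $\theta$ are exact functors that commute with inverse
limits. Hence $\theta_N$ is bijective for finite $N$, by induction on the
length, and then for all compact $N$.
\end{proof}

\section{Duality over $p$-adic Lie extensions}

We resume the notation of Section \ref{intro}, except that $\Ga$ may now be
any virtually pro-$p$ quotient of $G$. This includes every $p$-adic Lie
quotient. Throughout the section, we abbreviate
\[
  M = \F_{\Ga}(T), \qquad N = \F_{\Ga}(T^*)^{\iota}, \qquad W = \La \ot_R J.
\]
Let $L$ be the direct sum of the terms of $T$ and $T^*$, and take $\Delta$ to
be the image of $G$ in $\Ga \times \Aut_R(L)$. The automorphisms of $L$ that
are trivial on $L/\m L$ form an open pro-$p$ subgroup of $\Aut_R(L)$. So
$\Delta$ is virtually pro-$p$, and $M$ and $N$ are bounded complexes in
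$\C_{\Delta}$.

\subsection{Duals of induced modules}

Let $\pi \colon T \ot_R T^* \to J$ be the evaluation map, and define a map of
complexes
\[
  b \colon M \ot_R N \lra W, \qquad
  (\lambda \ot t) \ot (\mu \ot t^*) \mapsto \lambda\mu \ot \pi(t \ot t^*).
\]
It is $G$-invariant and is $\La$-linear on both sides. It takes values in the
subcomplex $W_0 = \La \ot_R \pi(T \ot_R T^*)$ of $W$, whose terms are compact,
and its components $M^j \times N^k \to W_0^{j+k}$ are pairings in the sense of
Section \ref{compact}. We let $A$ act on $\Hom_{\Lo}(N,W)$ by
$(a\phi)(n) = \phi(\iota(a)n)$.

\begin{lem} \label{beta}
The adjoint $\beta \colon M \to \Hom_{\Lo}(N,W)$ of $b$ is a quasi-isomorphism
of complexes of $A$-modules.
\end{lem}

\begin{proof}
It is $A$-linear since $b(am,n) = b(m,\iota(a)n)$. By \eqref{homtensor}, we have
\[
  \Hom_{\Lo}(N,W) = \Hom_R(T^*,\La \ot_R J) \cong \La \ot_R \Hom_R(T^*,J),
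\]
and $\beta$ is obtained by tensoring $T \to \Hom_R(T^*,J)$ with the flat
$R$-module $\La$. The latter map is a quasi-isomorphism by the defining
property of a dualizing complex.
\end{proof}

\subsection{The duality maps}

For a complex of functors $E$ with differential $\delta$, we let $E(M)$ be the
total complex with differential $\delta + (-1)^i d_M$ on $E^i(M^j)$. Products
extend to total complexes by inserting the sign $(-1)^{ji'}$ on
$E^i(M^j) \ot E'^{\,i'}(N^k(1))$. With these conventions, $C_{(c)}(M)$ is still
$\Cone(\res)[-1]$, and the formulas \eqref{products} hold with total degrees.
The trace, extended by zero in cochain degrees other than $3$, is a map of
complexes $\tr \colon C_{(c)}(W_0(1)) \to W[-3]$. For each dual pair, we
therefore have a map of complexes of $\La$-modules
\[
  \al_E \colon E(M) \lra \Hom_{\Lo}\big(E'(N(1)),W[-3]\big), \qquad
  \al_E(x)(y) = \tr(x \cdot y).
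\]
Set $D(X) = \Hom_{\Lo}(X,K[-3])$, with $K$ as in Section \ref{rings}. Composing
with $W \to K$, we obtain
\[
  \tilde{\al}_E \colon E(M) \lra D(E'(N(1))).
\]

\begin{remark} \label{same}
The $\tilde{\al}_E$ represent the morphisms of \cite{LS}. There, the cup
product is mapped to the truncation $\tau^{II}_{\ge 3}C_{(c)}(W(1))$ in the
cochain degree, cochains in $W$ being a direct limit over finitely generated
submodules of the terms of $J$. One then inverts the quasi-isomorphism
$q \colon W[-3] \to \tau^{II}_{\ge 3}C_{(c)}(W(1))$ given by the inverse of the
invariant map. Our trace passes to the direct limit by naturality, factors
through the truncation as it kills coboundaries, and satisfies
$\tr \circ q = \id$. So it represents $q^{-1}$. The same applies locally, where
multiplication by $(-1)^n$ in degree $n$ identifies $D(X[-1])$ with
$\Hom_{\Lo}(X,K)[-2]$ and removes the sign in the last line of
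\eqref{products}. Finally, multiplication by $(-1)^{ij}$ on $i$-cochains with
coefficients of degree $j$ converts our signs for $C$ and $C_v$ into those of
\cite{Ne} and \cite{LS}.
\end{remark}

\begin{prop} \label{underived}
For every dual pair $(E,E')$, the map $\al_E$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
The homotopy equivalences \eqref{models} are natural, so they extend to the
bounded complexes $M$ and $N$ and are linear over $\La$ and $\Lo$,
respectively. It therefore suffices to consider the induced map
\[
  \Hom_A(P,M) \lra \Hom_{\Lo}\big(\Hom_A(Q,N),W[-3]\big).
\]
This comes from a map of double complexes. On the $i$th column, it is a map
\begin{align*}
  \Hom_A(P_i,M) \lra {}& \Hom_{\Lo}(\Hom_A(Q_{3-i},N),W) \\
  \cong {}& \Hom_{\Lo}(P_i \ot_A N,W)
  \cong \Hom_A(P_i,\Hom_{\Lo}(N,W)),
\end{align*}
the isomorphisms being given by $\theta$ and by adjunction. By
\eqref{evaluation}, the composite sends $f \in \Hom_A(P_i,M^j)$ to
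$(-1)^{j(3-i)} \beta \circ f$. Since $P_i$ is projective, Lemma \ref{beta}
shows that we have a quasi-isomorphism on each column. Both double complexes
have only finitely many nonzero rows, as $M$, $N$ and $W$ are bounded. So we
have a quasi-isomorphism of total complexes.
\end{proof}

It remains to fit the maps into triangles, which is a formal matter. Write
$\al_c$ for $\tilde{\al}_{C_{(c)}}$, write $\al$ for $\tilde{\al}_C$, and let
$\al_S$ be the direct sum of the $\tilde{\al}_{C_v}$. The definition of
$C_{(c)}$ gives an exact sequence
\[
  0 \lra D(C(N(1))) \stackrel{s}{\lra} D(C_{(c)}(N(1)))
  \stackrel{r}{\lra} D(C_S(N(1))[-1]) \lra 0.
\]
The quasi-isomorphism $(s,0)$ from its first term to $\Cone(r)[-1]$ makes this
an exact triangle. It is the right-hand column of the theorem in the
introduction.

\begin{lem} \label{triangles}
The triple $(\al_c,\al,\al_S)$ is a morphism from the exact triangle
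$C_{(c)}(M) \to C(M) \to C_S(M)$ to this triangle.
\end{lem}

\begin{proof}
By \eqref{products}, we have $r \circ \al = \al_S \circ \res$. The induced map
of shifted cones
\[
  \al \oplus \al_S \colon C_{(c)}(M) \lra \Cone(r)[-1]
\]
thus completes $\al$ and $\al_S$ to a morphism of triangles. It suffices to
show that it is homotopic to $(s\al_c,0)$.

For $x_S \in C_S(M)$, define $\eta(x_S) \in D(C_{(c)}(N(1)))$ by
$\eta(x_S)(y,y_S) = \al_S(x_S)(y_S)$. Then $r\eta = \al_S$. As $\al_S$ is a
map of complexes, we have
\[
  \big(d\eta(x_S) - \eta(dx_S)\big)(y,y_S)
  = (-1)^{\bar{x}_S}\al_S(x_S)(\res y) = \tr(0,x_S \cup \res y).
\]
Set $h(x,x_S) = (\eta(x_S),0)$, so that
\[
  (dh+hd)(x,x_S) =
  \big(d\eta(x_S) - \eta(dx_S) - \eta(\res x),\ -\al_S(x_S)\big).
\]
The first entry takes $(y,y_S)$ to
\[
  \tr\big(0,\ x_S \cup \res y - (-1)^{\bar{x}} \res x \cup y_S\big)
  = \tr\big((x,x_S) \cdot y\big) - \tr\big(x \cdot (y,y_S)\big).
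\]
Hence $dh + hd = (s\al_c,0) - (\al \oplus \al_S)$.
\end{proof}

\subsection{Duality over global fields}

By Remark \ref{same}, the following contains the theorem of the introduction.

\begin{thm} \label{main}
The triple $(\al_c,\al,\al_S)$ is an isomorphism of exact triangles in
$\DD(\Mod_{\La})$. Each term of these triangles is isomorphic there to a
complex of finitely generated $\La$-modules, and lies in
$\DD_{\La-\ft}(\Mod_{\La})$ if $\Ga$ is a $p$-adic Lie group.
\end{thm}

\begin{proof}
By Lemma \ref{triangles} and the five lemma, the first claim will follow if
$\tilde{\al}_E$ is a quasi-isomorphism for $E = C$ and for each $E = C_v$. By
Proposition \ref{underived}, this holds whenever Lemma \ref{derived} applies to
$X = E'(N(1))$.

Suppose that $E = C$, or that $E = C_v$ with $v$ finite. Then $P_i = 0$ for
$i < 0$. The complex $X$ is homotopy equivalent over $\Lo$ to $\Hom_A(Q,N)$.
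By Proposition \ref{key}, the term of degree $n$ of the latter is the finite
direct sum of the $P_i \ot_A N^k$ with $3-i+k = n$. This vanishes for large
$n$, and it is a direct summand of a finite direct sum of modules
$N^k = \La \ot_R (T^*)^k$. So Lemma \ref{derived}(b) applies.

Suppose that $v$ is real, with $G_v = \{1,\sigma\}$. As in \cite{LS}, we
distinguish two cases. If $\chi(\sigma) = 1$, then
$C_v(N(1)) = \La \ot_R C_v(T^*(1))$, and Lemma \ref{derived}(a) applies.
Otherwise, choose an open normal subgroup $U$ of $\Ga$ that does not contain
$\chi(\sigma)$. Left and right multiplication by $\chi(\sigma)$ each permute
the summands of $\La = \bigoplus_{\gamma \in \Ga/U} \gamma R\ps{U}$ without
fixing any. Every term of $M$ and of $N(1)$ is therefore an induced
$G_v$-module and has trivial Tate cohomology. The source and target of
$\tilde{\al}_{C_v}$ are then both acyclic. This proves the first claim.

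For any dual pair, $E(M)$ is homotopy equivalent over $\La$ to $\Hom_A(P,M)$.
The terms of this complex are direct summands of finite direct sums of the
$M^j$, so they are finitely generated over $\La$. Finally, if $\Ga$ is a
$p$-adic Lie group, then $\La$ is Noetherian. Indeed, a choice of $n$
generators of $\m$ makes $R$ a finite algebra over
$\Zp\ps{x_1,\ldots,x_n} \cong \Zp\ps{\Zp^n}$. So $\La$ is a finitely generated
module over $\Zp\ps{\Zp^n \times \Ga}$, and the completed $\Zp$-group ring of a
compact $p$-adic Lie group is Noetherian by Lazard's theorem
\cite[Proposition V.2.2.4]{Laz}. The cohomology groups are thus finitely
generated.
\end{proof}

\begin{remark}
For finite $v$, the argument for $C_v$ uses only the action of $G_v$ and local
duality, once the trace is built from the local invariant map. It therefore
also proves the local duality isomorphism of \cite[Theorem 4.2.2]{LS} for
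$\F_{\Ga}(T)$, in which $T$ need only carry an action of $G_v$.
\end{remark}

\begin{thebibliography}{CGMW}

\bibitem[CGMW]{CGMW} G. Corob Cook, M. Gheorghiu, S. Marlasca Aparicio and
T. A. Wasserman, Solid duality for profinite groups, preprint (2026),
arXiv:2607.16446.

\bibitem[FK]{FK} T. Fukaya and K. Kato, A formulation of conjectures on
$p$-adic zeta functions in noncommutative Iwasawa theory, \emph{Amer. Math.
Soc. Transl. Ser. 2} \textbf{219} (2006), 1--85.

\bibitem[Kr]{Kr} H. Krause, The stable derived category of a Noetherian
scheme, \emph{Compos. Math.} \textbf{141} (2005), 1128--1162.

\bibitem[La]{Laz} M. Lazard, Groupes analytiques $p$-adiques, \emph{Publ.
Math. IH\'ES} \textbf{26} (1965).

\bibitem[Li]{Lim} M. F. Lim, Poitou--Tate duality over extensions of global
fields, \emph{J. Number Theory} \textbf{132} (2012), 2636--2672.

\bibitem[LS]{LS} M. F. Lim and R. T. Sharifi, Nekov\'a\v{r} duality over
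$p$-adic Lie extensions of global fields, \emph{Doc. Math.} \textbf{18}
(2013), 621--678; arXiv:1104.1230.

\bibitem[Ne]{Ne} J. Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque
\textbf{310} (2006).

\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology
of number fields}, 2nd ed., Springer, 2008.

\bibitem[Pl]{Pl} A. Pletch, Profinite duality groups I, \emph{J. Pure Appl.
Algebra} \textbf{16} (1980), 55--74.

\bibitem[RZ]{RZ} L. Ribes and P. Zalesskii, \emph{Profinite groups}, 2nd ed.,
Springer, 2010.

\bibitem[SW]{SW} P. Symonds and T. Weigel, Cohomology of $p$-adic analytic
groups, in \emph{New horizons in pro-$p$ groups}, Progr. Math. \textbf{184},
Birkh\"auser, 2000, 349--410.

\bibitem[Va]{Va} D. Vauclair, Sur la dualit\'e et la descente d'Iwasawa,
\emph{Ann. Inst. Fourier} \textbf{59} (2009), 691--767.

\bibitem[Wa]{Wa} C. T. C. Wall, Poincar\'e complexes I, \emph{Ann. of Math.}
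\textbf{86} (1967), 213--245.

\end{thebibliography}

\end{document}
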